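\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{\mathcal C}
\newcommand{\SV}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ht}{\widetilde{\operatorname H}}
\newcommand{\HH}{\operatorname H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rel}{Rel}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
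\newtheorem{eg}[thm]{Example}

\title{Separating invariants and modular reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dufresne and Jeffries proved that if a finite linear group in dimension $d$ has a separating set of size $d+r-1$, then its isotropy subgroups are generated by $r$-reflections. They conjectured the converse for $r=1$. We strengthen their theorem so that it restricts relations as well as generators, and we disprove the conjecture in every positive characteristic. We then prove a corrected converse: for abelian groups, $d$ invariants suffice exactly when the local cohomology obstructions vanish. The same holds for all $p$-groups after adding trivial summands. The main tool is a Quillen--Suslin theorem for Frobenius skew polynomial rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $d$ over an algebraically closed field $\kk$, and let $G\le\GL(V)$ be finite. A subset of $\kk[V]^G$ is \emph{separating} if it distinguishes any two orbits \cite{DK}. We write $\gamma(G)$ for the least size of such a set. One always has $d\le\gamma(G)\le 2d+1$ \cite{Duf2}, and $\gamma(G)=d$ says that there is a polynomial separating algebra.

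Call $g\in G$ an \emph{$r$-reflection} if $\codim V^g\le r$, and a \emph{reflection} if $\codim V^g=1$. Extending a theorem of Serre, Dufresne showed that $\gamma(G)=d$ forces $G$ to be generated by reflections \cite{Duf1}. Dufresne and Jeffries \cite{DJ} proved that if $\gamma(G)\le d+r-1$, then every isotropy subgroup is generated by $r$-reflections. Later work carries such bounds to nonlinear actions \cite{Rei} and to toric and projective varieties \cite{DJ2,Gor}.

A group whose isotropy subgroups are all generated by reflections is a \emph{rigid reflection group}. Conjecture~4.5 of \cite{DJ} asserts that these are exactly the groups with $\gamma(G)=d$. This holds for groups without transvections, since rigidity then makes $\kk[V]^G$ itself polynomial, by results of Kemper--Malle and Chen--Nan; see the introduction of \cite{Che}. Chen \cite{Che} has recently proved general criteria for $\kk[V]^G$ to be polynomial. They do not settle the conjecture, because $\gamma(G)=d$ is a strictly weaker property \cite[Example~3.1]{Duf1}.

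For an isotropy subgroup $K$, put $\rk K=\codim V^K$. Let $\CP(K)$ be the poset of cosets $gL\subset K$ of isotropy subgroups $L\subsetneq K$, and set
\[\delta(G)=\max\{\rk K-1-j \ :\ K \text{ an isotropy subgroup},\ \Ht_j(\CP(K);\ZZ)\ne0\}.\]
The trivial subgroup contributes $0$, with $j=-1$. In Section~\ref{lower} we prove the following.

\begin{mainthm}\label{A}
One has $\gamma(G)\ge d+\delta(G)$. In particular, suppose that $\gamma(G)\le d+r-1$, and let $K$ be an isotropy subgroup. Then $K$ is generated by $r$-reflections, and the amalgam of its isotropy subgroups of rank at most $r+1$ maps onto $K$ with perfect kernel. For $r=1$ this map is an isomorphism.
\end{mainthm}

The theorem of \cite{DJ} is the case $j=0$. The inequality with coefficients in $\kk$ is implicit in their method, and they use it for $S_3$ in \cite[Example~4.6]{DJ}. Theorem~\ref{A} adds integer coefficients and the statement about relations. In Section~\ref{rigid} we construct rigid reflection groups with a relation that cannot be seen in rank two.

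\begin{mainthm}\label{B}
The conjecture of Dufresne and Jeffries is false in every characteristic $p>0$. For each $m\ge3$ there is an elementary abelian rigid reflection group with $d=2m$ and $\gamma(G)\ge 3m-2$. For each $e\ge1$ there is one with $\gamma(G)=d+e$.
\end{mainthm}

Our smallest example is a subgroup of order $16$ in $\GL_5(\FF_4)$. The examples also contradict Theorem~4.3 and Corollary~4.4 of \cite{DJ}; see Remark~\ref{gap}. It is then natural to ask whether the stronger condition $\delta(G)=0$ is sufficient. Sections~\ref{proj} and~\ref{poly} answer this for two classes of groups. Let $\SV_G=\{(v,gv):v\in V,\ g\in G\}$ be the separating variety.

\begin{mainthm}\label{C}
Let $\chara\kk=p>0$, and let $G$ be abelian or a $p$-group. The following are equivalent:
\begin{enumerate}
\item[(i)] for some $t\ge0$, the representation $V\oplus\kk^t$, with trivial action on $\kk^t$, has a separating set of size $d+t$;
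\item[(ii)] $\delta(G)=0$;
\item[(iii)] $\HH^i_{I(\SV_G)}(\kk[V\times V])=0$ for all $i\ne d$.
\end{enumerate}
If $G$ is abelian, these are also equivalent to $\gamma(G)=d$.
\end{mainthm}

We do not know whether $t=0$ suffices for nonabelian $p$-groups, or whether (ii) implies (i) for arbitrary groups. The formula $\gamma(G)=d+\delta(G)$ is false in general: a parity obstruction gives a counterexample in $\GL_3(\mathbb C)$ (Example~\ref{sd}). Section~\ref{examples} computes the exact values in Theorem~\ref{B}.

\section{Preliminaries}

\subsection{Coset posets}
An \emph{isotropy subgroup} is the pointwise stabilizer $G_U$ of a subset $U\subset V$. Since $\kk$ is infinite, it is the stabilizer of a single vector. The intersections of components of $\SV_G$ are the subspaces $\{(v,gv):v\in V^K\}$, indexed by the cosets $gK$ of isotropy subgroups \cite[Lemma~2.2]{DJ}. Such a subspace has codimension $d+\rk K$ in $V\times V$. The poset of intersections strictly containing it is opposite to $\CP(K)$. Note that $\dim\CP(K)\le\rk K-1$, and that $\CP(K)$ is connected exactly when $K$ is generated by smaller isotropy subgroups.

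\subsection{Cohomology of arrangements}
The formula of \`Alvarez, Garc\'ia and Zarzuela \cite[Corollary~1.3]{AGZ}, applied as in \cite[Section~3]{DJ}, gives
\begin{equation}\label{agz}
\HH^q_{I(\SV_G)}(\kk[V\times V])\ne0\iff \Ht_{d+\rk K-q-1}(\CP(K);\kk)\ne0\ \text{ for some }K.
\end{equation}
We call $G$ \emph{spherical} if $\Ht_j(\CP(K);\kk)=0$ for all $K$ and all $j<\rk K-1$. By \eqref{agz}, this is condition (iii) of Theorem~\ref{C}. It passes to isotropy subgroups and is unaffected by trivial summands. A spherical group is a rigid reflection group, by induction on the rank.

We also need the \'etale Goresky--MacPherson formula \cite{Yan}; see also \cite{DGM}. Let $Z$ be a finite union of proper affine subspaces of an affine space $E$, with intersection poset $P$. For a prime $\ell\ne\chara\kk$,
\begin{equation}\label{gm}
\Ht^i_{\text{\'et}}(E\setminus Z;\FF_\ell)\cong\bigoplus_{x\in P}\Ht_{2\codim x-2-i}(P(>x);\FF_\ell).
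\end{equation}

\subsection{Perfect rings}
For the rest of this section, $\chara\kk=p>0$. For an affine variety $Y$, possibly reducible, put $\OO(Y)=\bigcup_k\kk[Y]^{1/p^k}$. We view its elements as functions on $Y$, and we allow them in the definition of morphisms. Flatness of a morphism always refers to these rings. A finite set of functions separates the same points as its $p$-th powers. Hence $\gamma(G)=d$ whenever $\OO(V/G)\cong\OO(\mathbb A^d)$.

For $c\in B=\OO(Y)$, the radical of $cB$ is $I_c=\bigcup_k c^{1/p^k}B$. Every radical ideal is a finite sum of such ideals. By \cite[Lemma~3.16]{BS},
\begin{equation}\label{tor}
\OO(Y_1)\otimes_B\OO(Y_2)=\OO(Y_1\times_YY_2),\quad \Tor^B_i(\OO(Y_1),\OO(Y_2))=0\ \ (i>0).
\end{equation}
In particular, if $Y$ is closed in $\mathbb A^n$, then $\Tor$ of $B$-modules can be computed over $\OO(\mathbb A^n)$. So $B$ has finite weak dimension.

\subsection{Frobenius modules}
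Let $\Lambda=\Lambda_B=\bigoplus_{i\in\ZZ}BF^i$, with $Fb=b^pF$. Put $\tau=F^{-1}$ and $\Gamma=\Gamma_B=\bigoplus_{i\ge0}B\tau^i$. Reading $F$ as $x\mapsto x^p$, a matrix over $\Lambda$ is a fiberwise additive map $Y\times\kk^n\to Y\times\kk^s$. If $B$ is a field, these rings are left and right Euclidean. Modules are left modules.

Call a $\Gamma$-module $N$ \emph{integral} if $x\in\Gamma\tau x$ for all $x\in N$. This passes to submodules and quotients. The \emph{fiber} of $N$ at $y\in Y$ is $N(y)=N/\fm_yN$. The next lemma is an elementary form of facts underlying the Riemann--Hilbert correspondence of \cite{BL}.

\begin{lem}\label{int}
\begin{enumerate}
\item[(a)] On an integral module $\tau$ is bijective, and $\Gamma Fx=\Gamma\tau x=\Gamma x$. If $c^\mu x=0$ for some $\mu>0$, then $I_cx=0$.
\item[(b)] If $Y'\to Y$ is finite, then $\OO(Y')$ is integral. A finitely generated module $N$ with $\tau N=N$ is integral, and its submodules are finitely generated.
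\item[(c)] On integral modules the fiber functors are exact, and a nonzero module has a nonzero fiber. Thus exactness can be checked on fibers.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claims follow from $x\in\Gamma\tau x=\tau\Gamma x$. Iterating gives $x\in\Gamma\tau^kx$. Since $c^{\mu/p^k}\tau^i=\tau^ic^{\mu p^{i-k}}$, the element $c^{\mu/p^k}$ kills $x$ whenever $c^\mu$ does.

(b) In the second case $N$ is a quotient of $\Gamma^n/\Gamma^nf$ with $f\in1+\Mat_n(\Gamma\tau)$, and we may assume equality. Then $\tau$ is bijective on $N$. In both cases $N=\bigcup_k\tau^kN_0$, where $N_0$ is $F$-stable and finitely generated over a noetherian ring $B_0$ with perfection $B$. In the first case take $N_0=\kk[Y']$. In the second, let $B_0$ contain the coefficients of $f$, and take the span of $F^j$ applied to the generators, for $0\le j<\deg_\tau f$.

If $F^kx\in N_0$, the ascending chain condition gives $F^{k+l}x\in\sum_{j<l}B_0F^{k+j}x$ for some $l$. Hence $x\in\Gamma\tau x$. A submodule $N'$ is generated by $N'\cap N_0$.

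(c) Let $N'\subset N$ and $x=c^\epsilon x'\in N'$, with $\epsilon>0$. In $N/I_cN'$ the element $x'$ is killed by $c^{2\epsilon}$, hence by $c^\epsilon$. So $N'\cap I_cN=I_cN'$, and $N\mapsto N/I_cN$ is exact. As $\fm_y$ is a finite sum of ideals $I_c$, the fiber functors are exact.

It remains to find a nonzero fiber of $N=\Gamma x\ne0$. The annihilator of $x$ in $B$ is radical by (a), so it kills $N$. Dividing by it and shrinking $Y$, we may assume that $B$ is a domain and $x$ is not torsion. Over the fraction field, the annihilator of $x$ is generated by a monic polynomial $f$ in $\tau$ of positive degree. After shrinking $Y$ again, $f\in\Gamma$ and $fx=0$. The free $B$-module $\Gamma/\Gamma f$ then maps onto $N$, bijectively at the generic point. So $N$ is free and nonzero.
\end{proof}

We deduce two descent statements. The first is due to Gabber; see \cite[Theorem~1.2]{BS}.

\begin{lem}\label{descent}
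Let $Y'\to Y$ be finite and surjective, and put $R=\OO(Y')$.
\begin{enumerate}
\item[(a)] The Amitsur complex $0\to B\to R\to R\otimes_BR\to\cdots$ is exact. In particular, functions constant on fibers descend, and $B=R$ if the map is bijective.
\item[(b)] Let $C=\OO(Z)$ for an affine variety $Z$ over $Y$. If $C\otimes_BR$ is flat over $R$, then $C$ is flat over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each fiber is the Amitsur complex of a nonempty finite set.

(b) There is a $B$-linear map $\theta:R\to B$ with $\theta(1)=c\ne0$. Indeed, choose a component of $Y'$ dominating a component of $Y$. The extension of perfect function fields is separable, so it has a nonzero trace. Multiply this by an element that vanishes on the other components of $Y$ and lies in the conductor of the normalization. The maps $x\mapsto\theta(x^{p^k})^{1/p^k}$ now show that $I_c$ kills the kernel of $L\to L\otimes_BR$, for every $B$-module $L$.

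By noetherian induction, $C/I_cC$ is flat over $B/I_c$. By \eqref{tor}, $\Tor_i^B(C,-)$ vanishes for $i>0$ on $B/I_c$-modules and on $R$-modules. If $C$ is not flat, take the largest $i$ with $\Tor^B_i(C,-)\ne0$. This functor is left exact. It therefore kills both the kernel and the image of $L\to L\otimes_BR$, and so kills every $L$. This is a contradiction.
\end{proof}

\section{Lower bounds from generators and relations}\label{lower}

In this section the characteristic is arbitrary. The \emph{amalgam} of a family of subgroups is their colimit along inclusions. The link between amalgams and coverings of coset posets goes back to Tits.

\begin{proof}[Proof of Theorem~\ref{A}]
A separating set $f_1,\dots,f_n$ cuts out $\SV_G$ by the $n$ equations $f_i(v)=f_i(v')$. Suppose that $\Ht_j(\CP(K);\ZZ)\ne0$, and put $c=d+\rk K$. We must show that $n\ge c-1-j$. Choose a prime $\ell$ with $\Ht_j(\CP(K);\FF_\ell)\ne0$. If $\ell=\chara\kk$, the claim follows from \eqref{agz}, because local cohomology vanishes above the number of equations.

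Otherwise, let $E\subset V\times V$ be an affine subspace of dimension $c$ meeting $\{(v,v):v\in V^K\}$ transversally at a general point $x$. In the arrangement $E\cap\SV_G$, the poset above $x$ is opposite to $\CP(K)$. By \eqref{gm}, $E\setminus\SV_G$ has nonzero cohomology in degree $2c-2-j$. It is a union of $n$ affine open sets of dimension $c$. By Artin vanishing and Mayer--Vietoris, $2c-2-j\le c+n-1$, as required.

Now let $\gamma(G)\le d+r-1$. Then $\Ht_j(\CP(L);\ZZ)=0$ for $j<\rk L-r$ and all isotropy subgroups $L$. Let $\CP_t$ be the poset of cosets in $K$ of isotropy subgroups of $K$ of rank at most $t$. Add the remaining cosets, including $K$, in order of increasing rank. Each step attaches a cone over some $\CP(L)$ with $\rk L>t$, and the final poset is contractible. Hence $\Ht_j(\CP_t;\ZZ)=0$ for $j\le t-r$. For $t=r$ this says that $K$ is generated by $r$-reflections.

Take $t=r+1$. Let $\widetilde K$ be the amalgam and $R$ the kernel of $\widetilde K\to K$. The cosets in $\widetilde K$ of the amalgamated subgroups form a connected poset. The group $R$ acts freely on it, with quotient $\CP_{r+1}$. So $\pi_1(\CP_{r+1})$ maps onto $R$, and $R$ is perfect.

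If $r=1$, then $\widetilde K$ is generated by the canonical lifts $\tilde s$ of the reflections $s$. Any two reflections $s,s'$ lie in an isotropy subgroup of rank at most two, so $\tilde s\tilde s'\tilde s^{-1}$ is the lift of $ss's^{-1}$. Thus $\widetilde K$ permutes these generators through $K$. It follows that $R$ is central, and therefore trivial.
\end{proof}

The next obstruction is not detected by $\delta(G)$.

\begin{prop}\label{parity}
Suppose that $\chara\kk=0$, that $G$ contains no reflection, and that $\gamma(G)\le d+1$. Then $\det$ is a square in $\Hom(G,\kk^*)$.
\end{prop}

\begin{proof}
Let $f_0,\dots,f_d$ be separating and vanish at $0$. Then $A=\kk[[V]]^G$ is finite over its subring $S=\kk[[f_0,\dots,f_d]]$, which is a hypersurface. The map $V/G\to\mathbb A^{d+1}$ is injective, so the kernel of $A\otimes_SA\to A$ is nilpotent. Hence $\operatorname{Spec}A\to\operatorname{Spec}S$ is bijective with trivial residue field extensions. In particular, $A$ is the normalization of $S$, and the conductor $\mathfrak c=\Hom_S(A,S)$ is a canonical module of $A$.

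At a height one prime $\mathfrak q$ of $S$, Gorenstein duality shows that $A_{\mathfrak q}/S_{\mathfrak q}$ and $S_{\mathfrak q}/\mathfrak c_{\mathfrak q}$ have the same length. So $\mathfrak c$ has even valuation in the discrete valuation ring $A_{\mathfrak q}$. Thus the canonical class is divisible by $2$ in the class group of $A$. By Galois descent that group is $\Hom(G,\kk^*)$, and the canonical class is $\det^{\pm1}$; see \cite[Section~3.9]{Ben} and \cite[Section~6.4]{BH}.
\end{proof}

\begin{eg}\label{sd}
Let $\zeta\in\mathbb C$ be a primitive eighth root of unity. The maps
\[h(x,y,z)=(\zeta x,\zeta^3y,z),\qquad s(x,y,z)=(y,x,-z)\]
satisfy $shs=h^3$ and generate a group $G$ of order $16$. No $h^j$ is a reflection. Neither is $sh^j$, whose eigenvalues have the form $\lambda,-\lambda,-1$. The abelianization of $G$ is $C_2\times C_2$, and $\det h=-1$. So $\det$ is not a square, and $\gamma(G)\ge5$.

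On the other hand, $h$ and $s$ are $2$-reflections, so $\CP(G)$ is connected. All other isotropy subgroups have rank at most two. Hence $d+\delta(G)\le4$.
\end{eg}

\section{Rigid reflection groups with hidden relations}\label{rigid}

From now on $\chara\kk=p>0$. Fix $m\ge3$ and put $U=\kk^m$. Let $s=2m$; if $p=2$, we also allow $s=2m-1$.

\begin{lem}\label{generic}
There are $\ell_1,\dots,\ell_s\in U^*$, any $m$ of them independent, with the following property. If $a\in\FF_p^s$ and $u,u'\in U$ satisfy $a_i\ell_i(u)=\ell_i(u')$ for all $i$, then $a$ is constant on $\{i:\ell_i(u)\ne0\}$.
\end{lem}

\begin{proof}
Suppose that $a$ takes some value $c$ at least $m$ times. Independence gives $u'=cu$, so $(a_i-c)\ell_i(u)=0$ for all $i$. This covers every $a$ when $p=2$.

Otherwise $s=2m$, and the indices can be split into $m$ pairs, each carrying two different values of $a$. Take both forms of the $j$-th pair to be the $j$-th coordinate. Then the square system $a_i\ell_i(u)=\ell_i(u')$ has only the zero solution. So its determinant is a nonzero polynomial in the $\ell_i$. General forms avoid the zeros of these finitely many polynomials.
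\end{proof}

Let $W$ be the quotient of $\kk^s$ by $\{(\ell_1(u),\dots,\ell_s(u)):u\in U\}$, and let $w_i\in W$ be the image of the $i$-th basis vector. On $V=U\oplus W$, which has dimension $d=s$, define commuting transvections
\[t_i(u,w)=(u,\ w+\ell_i(u)w_i).\]
Let $G_m$ be the group they generate.

\begin{thm}\label{counter}
The group $G_m$ is a rigid reflection group, and $\HH_1(\CP(G_m);\FF_p)\ne0$. Consequently $\gamma(G_m)\ge d+m-2$.
\end{thm}

\begin{proof}
By Lemma~\ref{generic}, $\prod t_i^{a_i}$ fixes $(u,w)$ exactly when $a$ is constant on $\{i:\ell_i(u)\ne0\}$. Hence $G_m=\FF_p^s/\langle(1,\dots,1)\rangle$, and the stabilizer of $(u,w)$ is generated by the $t_i$ with $\ell_i(u)=0$. This proves rigidity. It also shows that $\rk G_m=m$, and that the proper isotropy subgroups are the images of the coordinate subgroups $\FF_p^S$ with $|S|<m$.

The cosets of these coordinate subgroups in $\FF_p^s$ form a connected poset. The group $\langle(1,\dots,1)\rangle$ acts freely on it, with quotient $\CP(G_m)$. So $\pi_1(\CP(G_m))$ maps onto $\ZZ/p$. Now apply Theorem~\ref{A}, or just \eqref{agz}, with $j=1$.
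\end{proof}

Taking $s=2m$ proves the first two assertions of Theorem~\ref{B}.

\begin{eg}\label{five}
Let $p=2$ and $\omega\in\FF_4\setminus\FF_2$. The forms $u_1$, $u_2$, $u_3$, $u_1+u_2+u_3$ and $u_1+\omega u_2+\omega^2u_3$ give the group of matrices
\[\begin{pmatrix}I_3&0\\A&I_2\end{pmatrix},\qquad
A=\begin{pmatrix}a_1+a_4&a_2+a_4&a_3+a_4\\a_1&\omega a_2&\omega^2a_3\end{pmatrix},\quad a_i\in\FF_2 .\]
Its nontrivial elements are the five $t_i$ and the ten $t_it_j$. The relation $t_1t_2t_3t_4t_5=1$ does not follow from relations in rank two. No five invariants separate its orbits.
\end{eg}

\begin{rmk}\label{gap}
Theorem~4.3 of \cite{DJ} states that the intersection poset of $\SV_G$ is shellable for every rigid reflection group, and their Corollary~4.4 deduces that such a group is spherical. Both fail for $G_m$, since $\CP(G_m)$ has dimension $m-1\ge2$ and nonzero first homology. The argument there does not check that each new facet meets the union of \emph{all} earlier facets in pure codimension one. The main theorem of \cite{DJ} is not affected.
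\end{rmk}

\section{Projective modules and families of finite groups}\label{proj}

Let $B=\OO(Y)$ and $\Gamma=\Gamma_B$. For a column $w\in N^n$, put $\Rel(w)=\{\lambda\in\Gamma^n:\lambda w=0\}$. Its isomorphism class depends only on the $\GL_n(\Gamma)$-orbit of $w$.

Clearing denominators by a dilation is familiar from Quillen's solution of Serre's problem \cite{Lam2}. Here the dilation can be undone, because $FcF^{-1}=c^p$ makes $c^{p-1}$ behave like a commutator. The proof imitates Whitehead's lemma.

\begin{lem}\label{dilate}
Let $N$ be integral with $N=I_cN$. Then $c$ acts injectively on $N$. If $w\in N^n$ and $n\ge2$, then $c^\mu w\in\GL_n(\Gamma)w$ for arbitrarily large $\mu$.
\end{lem}

\begin{proof}
Any $x\in N$ has the form $c^\epsilon x'$. If $cx=0$, then $I_cx'=0$ by Lemma~\ref{int}(a), so $x=0$. Applying this to the quotient $N/\Gamma c^\mu x$ shows that $\Gamma c^\mu x=\Gamma x$.

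Write $\sim$ for equivalence of pairs under $\GL_2(\Gamma)$. Let $\theta:N\to N$ be additive with $\Gamma\theta x=\Gamma x$ for all $x$. Three elementary operations and a signed swap give
\[(\theta x,y)\sim(\theta x,x+y)\sim(-\theta y,x+y)\sim(-\theta y,x)\sim(x,\theta y).\]
For two such operators we obtain
\[(\theta\theta'x,y)\sim(\theta'x,\theta y)\sim(x,\theta'\theta y)\sim(\theta'\theta x,y).\]
With $\theta=Fc^\mu$ and $\theta'=\tau$, this reads $(c^{p\mu}x,y)\sim(c^\mu x,y)$. Now write $w=c^\epsilon w'$ and apply this $k$ times to each coordinate. It follows that $w$ is equivalent to $c^{p^k\epsilon}w'=c^{(p^k-1)\epsilon}w$.
\end{proof}

\begin{thm}\label{qs}
Let $M$ be a finitely generated projective $\Gamma$-module. If $M/\tau M$ is a free $B$-module of rank $n\ge2$, then $M$ is free.
\end{thm}

\begin{proof}
We use noetherian induction on $Y$. Projective modules are free at a generic point, so there is $c\ne0$ with $M_c$ free over $\Gamma_c=\Gamma_{B_c}$. By induction $M/I_cM$ is free. Choose bases of $M/I_cM$ and $M/\tau M$ that agree modulo $I_c$ and $\tau$. The map $\Gamma\to\Gamma/I_c\Gamma\times_{B/I_c}\Gamma/\tau\Gamma$ is onto. By projectivity, there is therefore a map $M\to\Gamma^n$ that is bijective modulo $I_c$ and modulo $\tau$.

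This map is injective, since $\bigcap_k\tau^kM=0$. Its cokernel $N$ satisfies $N=\tau N=I_cN$, so it is integral. Thus $M=\Rel(w)$, where $w\in N^n$ is the image of the standard basis.

The rows of some $\phi\in1+\Mat_n(\Gamma_c\tau)$ form a basis of $M_c$. We have
\[c^\mu\, b\tau^i\,c^{-\mu}=c^{\mu(1-p^{-i})}\,b\tau^i.\]
So for large $\mu$, the matrix $c^\mu\phi c^{-\mu}$ is the image of some $f\in1+\Mat_n(I_c\Gamma\tau)$. Choose such a $\mu$ as in Lemma~\ref{dilate}, so that $M\cong\Rel(c^\mu w)$.

After inverting $c$, the submodules $\Rel(c^\mu w)$ and $\Gamma^nf$ of $\Gamma^n$ coincide. By Lemma~\ref{dilate}, $c$ acts injectively on both $N$ and $\Gamma^n/\Gamma^nf$. Hence $\Rel(c^\mu w)=\Gamma^nf$. This module is free because $f\equiv1$ modulo $\tau$.
\end{proof}

A \emph{finite family} over $Y$ is a closed subset $H\subset Y\times\kk^n$, finite over $Y$, whose fibers $H_y$ are subgroups. Let $M_H\subset\Gamma^n$ be the module of rows vanishing on $H$, and put $N_H=\Gamma^n/M_H\subset\OO(H)$.

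\begin{lem}\label{family}
The module $N_H$ consists of all fiberwise additive functions in $\OO(H)$, and $N_H(y)=\Hom(H_y,\kk)$. The module $M_H$ is finitely generated, its zero set is $H$, and $M_H/\tau M_H=B^n$. Any finite generating set of $M_H$ defines a finite map on $Y\times\kk^n$.
\end{lem}

\begin{proof}
By Lemma~\ref{int}(c), the fiber at $y$ of a submodule of $\OO(H)$ is its restriction to $H_y$. Every additive function on a finite subgroup of $\kk^n$ is the restriction of an element of $\kk[\tau]^n$. So $N_H$ and the module of all additive functions have the same fibers, and they are equal.

If $w\notin H_y$, choose $\phi\in\kk[\tau]^n$ vanishing on $H_y$ but not at $w$. Then $\phi\in M_H+\fm_y\Gamma^n$, so $M_H$ does not vanish at $(y,w)$.

Since $N_H$ is integral, $M_H$ contains the rows of a diagonal matrix $f_0\equiv1$ modulo $\tau$. These give monic equations for the coordinates, which proves the last claim. Moreover, $M_H/\Gamma^nf_0$ is finitely generated by Lemma~\ref{int}(b). Finally, $M_H/\tau M_H=B^n$ because $\tau$ is bijective on $N_H$.
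\end{proof}

We record a standard resolution. Let $N$ be integral, and let $N_0$ be an $F$-stable $B$-submodule with $N=\bigcup_k\tau^kN_0$. Then $N$ is the direct limit of copies of $N_0$ along $F$. This gives an exact sequence
\begin{equation}\label{tel}
0\to\Gamma\otimes_BN_0\xrightarrow{\ \partial\ }\Gamma\otimes_BN_0\to N\to0,\qquad \partial(\lambda\otimes x)=\lambda\otimes x-\lambda\tau\otimes Fx.
\end{equation}

\begin{thm}\label{ci}
Let $Y$ be irreducible and $n\ge2$. If a finite family $H\subset Y\times\kk^n$ is flat over $Y$, then $M_H=\Gamma^nf$ for some $n\times n$ matrix $f$. In particular, $f$ is a finite surjective additive map with kernel $H$.
\end{thm}

\begin{proof}
We first show that $N_H$ is flat over $B$, using a resolution of Breen--Deligne type. Consider functors from $\FF_p$-spaces $A$ with $|A|\le\max_y|H_y|$ to finite $\FF_p$-spaces. By Yoneda's lemma, the functors $A\mapsto\FF_p[A^r]$ are projective generators. The maps between them are linear combinations of maps induced by matrices $A^r\to A^{r'}$. Resolve the identity functor by finite sums of them, and apply $\Hom(-,\kk)$. The same matrices act on the fiber powers $H^r$ of $H$ over $Y$. We obtain a complex
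\[0\to N_H\to C^0\to C^1\to\cdots\]
whose terms $C^i$ are finite sums of modules $\OO(H^r)=\OO(H)^{\otimes r}$. It is exact on fibers, hence exact. The $C^i$ are flat and $B$ has finite weak dimension, so $N_H$ is flat.

By \eqref{tel} with $N_0=N_H$, the module $N_H$ has flat dimension at most one over $\Gamma$. So $M_H$ is flat. Write $M_H=\Gamma^k/R$, and choose finitely many elements of $R$ that generate it over the generic point of $Y$. By flatness, some homomorphism $\Gamma^k\to R$ fixes these elements \cite[Theorem~4.23]{Lam1}. Since $R$ has no $B$-torsion, it fixes all of $R$. Thus $M_H$ is projective, and it is free of rank $n$ by Theorem~\ref{qs}.
\end{proof}

\section{Polynomial separating algebras}\label{poly}

\begin{lem}\label{flat}
If $G$ is spherical, then the first projection $\SV_G\to V$ is flat, and $V\to V/G$ is faithfully flat.
\end{lem}

\begin{proof}
For a regular local ring $R$ of dimension $n$ and characteristic $p$, one has $\HH^{n-i}_I(R)=0$ exactly when Frobenius is nilpotent on $\HH^i_\fm(R/I)$ \cite[Theorem~1.1]{Lyu}. Hence $C=\OO(\SV_G)$ has no local cohomology at the origin in degrees below $d$. It follows that $\Tor_1^{\kk[V]}(\kk,C)=0$. As $C$ is a direct sum of $\ZZ$-graded $\kk[V]$-modules that are bounded below, it is free. By Frobenius it is free over each $\kk[V]^{1/p^k}$, and so it is flat over $\OO(V)$. Since $\SV_G=V\times_{V/G}V$, the second claim follows from Lemma~\ref{descent}(b).
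\end{proof}

\subsection{Abelian groups}

\begin{thm}\label{abelian}
If $G$ is abelian and spherical, then $\gamma(G)=d$.
\end{thm}

\begin{proof}
Write $G=P\times D$ with $P$ the Sylow $p$-subgroup. Since $G$ is generated by reflections, $P$ is generated by transvections and $D$ by diagonalizable reflections. Let $t(v)=v+\ell(v)w$ be a transvection in $G$. A reflection commuting with $t$ scales $w$ and $\ell$ by the same factor. If this factor were not $1$, we would have $\ell(w)\ne0$. So $G$ fixes $w$ and $\ell$.

Hence $V=V^D\oplus V_1$, where $P$ acts trivially on $V_1$ and $D$ acts faithfully on it. The ring $\kk[V_1]^D$ is polynomial by the Shephard--Todd theorem, and $P=G_{V_1}$ is spherical. So we may assume that $G=P$.

Now $G$ acts trivially on $V/W$, where $W=V^G$. Choose a complement $U$ to $W$, and let $H=\{(u,gu-u):u\in U,\ g\in G\}\subset U\times W$. This finite family is isomorphic to the restriction of $\SV_G\to V$ to $U$, so it is flat. If $\dim W\ge2$, Theorem~\ref{ci} gives $f$ with kernel $H$. The coordinates on $U$ and the components of $f$ are then $d$ invariants that separate orbits. If $\dim W=1$, use the norm of a coordinate on $W$ in place of $f$.
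\end{proof}

\begin{cor}
The conjecture of Dufresne and Jeffries holds for abelian groups with $\codim V^G\le2$. For every larger value of $\codim V^G$ it has an abelian counterexample.
\end{cor}

\begin{proof}
In rank at most two, rigid groups are spherical. Now apply Theorems~\ref{abelian} and~\ref{counter}.
\end{proof}

\subsection{Groups of prime power order}
We compare $G$ with a normal isotropy subgroup.

\begin{prop}\label{step}
Let $G$ be spherical and $W=V^G$. Suppose that $e\in V\setminus W$ satisfies $Ge\subset e+W$, and put $G'=G_e$. Then for some $s$,
\[\OO(V/G\times\mathbb A^s)\cong\OO(V/G'\times\mathbb A^s).\]
\end{prop}

\begin{proof}
The map $g\mapsto ge-e$ identifies $G/G'$ with a subgroup $T$ of $W$. A reflection $t\notin G'$ has the form $t(v)=v+\ell_t(v)w_t$, with $w_t\in T$ and $\ell_t(e)=1$. It acts trivially on $V/W$. Since $G$ is generated by reflections, $G$ and $G'$ have the same image in $\GL(V/W)$. Put
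\[Y=(V/W)/G,\quad Y'=(V/(W+\kk e))/G,\quad B=\OO(Y),\quad B'=\OO(Y').\]
Write $\bar v$ and $y(v)$ for the images of $v\in V$ in $V/W$ and $Y$.

\emph{Step 1: an embedding of $V/G'$.}
The group $\{w\in W:v+w\in G'v\}$ depends only on the image of $v$ in $Y'$. These groups form a finite family $H$ over $Y'$, since their pullback to $V/(W+\kk e)$ is the union over $g\in G'$ of the closed sets $\{(v,gv-v):gv-v\in W\}$. Let $\phi$ be a matrix over $\Gamma_{B'}$ whose $s\ge2$ rows generate $M_H$. Its image $E=\phi(Y\times W)$ is closed in $Y\times\kk^s$.

Fix a linear projection $\pi:V\to W$. The rule $(\bar v,g\bar v)\mapsto\phi(\pi(gv-v))$, for $g\in G'$, is a well-defined cocycle on $(V/W)\times_Y(V/W)$, because $\phi$ kills $H$. By Lemma~\ref{descent}(a), it equals $b(\bar v)-b(g\bar v)$ for some $b\in\OO(V/W)^s$. Then $z(v)=\phi(\pi v)+b(\bar v)$ is $G'$-invariant, and
\[z(v+w)=z(v)+\phi(w)\qquad(w\in W).\]
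So $(y,z):V\to Y\times\kk^s$ is a finite map whose fibers are the $G'$-orbits. Its image $Z$ satisfies $\OO(Z)=\OO(V/G')$, and each $Z_y$ is a coset of $E_y$.

\emph{Step 2: the action of $T$.}
For $g\in G$, the difference $j_g=z(gv)-z(v)$ depends only on $y(v)$ and on the class of $g$ in $T$. It is a section of $E$ over $Y$, additive in $g$, and it vanishes at $y(v)$ exactly when $g\in G'G_v$. The graphs of the $j_g$ form a finite family $J\subset E$.

The map $\SV_G\to V\times_YJ$ given by $(v,v')\mapsto(v,z(v')-z(v))$ is a base change of $V\to Z$. It is faithfully flat by Lemma~\ref{flat} for $G'$. As $\SV_G$ is flat over $V$, so is $V\times_YJ$. Restricting to a complement of $W$ and using Lemma~\ref{descent}(b), we see that $J$ is flat over $Y$. Theorem~\ref{ci} gives an $s\times s$ matrix $f$ with $M_J=\Gamma_B^sf$. The map $(y,f\circ z)$ is finite and its fibers are the $G$-orbits. Hence $\OO(f(Z))=\OO(V/G)$.

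\emph{Step 3: a map into $E$ that fixes $J$, with poles.}
Let $t\notin G'$ be a reflection. Let $\Sigma$ be the group of linear forms $\lambda$ such that $v\mapsto v+\lambda(v)w_t$ lies in $G'$. These forms vanish on $W+\kk e$. The group $\Sigma$ is $G$-stable, and it contains $\ell_t\circ g-\ell_t$ for all $g\in G$, as one sees from the commutator of $t$ and $g$. Therefore the additive polynomial $\nu(x)=\prod_{\lambda\in\Sigma}(x-\lambda)$ has coefficients in $B'$, and $a_t=\nu(\ell_t)$ lies in $B$.

The map $x\mapsto\phi(xw_t)$ vanishes at all roots of $\nu$. Division by $\nu$ gives $\phi(xw_t)=\iota_t(\nu(x))$, for a column $\iota_t$ over $\Lambda_{B'}$. This $\iota_t$ takes values in $E$, and $j_t=\iota_t(a_t)$.

Let $\Delta\in B$ be the product of the $\ell_t$ over all reflections $t\notin G'$. If $\Delta(v)\ne0$, then $G_v\subset G'$ by rigidity. So $J\cong T\times Y_\Delta$ over $Y_\Delta=\{\Delta\ne0\}$. Choose reflections $t_1,\dots,t_r$ giving an $\FF_p$-basis of $T$. By Lemma~\ref{family}, there are rows $\chi_i$ over $\Lambda_{B_\Delta}$ with $\chi_i(j_{t_i})=a_{t_i}$ and $\chi_i(j_{t_k})=0$ for $k\ne i$. Then $\sigma_1=\sum_i\iota_{t_i}\chi_i$ takes values in $E$ and is the identity on $J$ over $Y_\Delta$. Consequently
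\[\sigma_1=1-\xi_1f\qquad\text{for some }\xi_1\in\Mat_s(\Lambda_{B_\Delta}).\]

\emph{Step 4: removing the poles.}
Let $x$ be a linear form on $V/W$ with $x(e)=1$. Then $\Delta$ is monic in $x$ over $\kk[V/(W+\kk e)]$. So each $h\in\OO(V/W)[1/\Delta]$ is uniquely the sum of an element $\rho(h)\in\OO(V/W)$ and an element of negative degree in $x$. The map $\rho$ is $B'$-linear and commutes with Frobenius and with $G$. Applied to coefficients, it gives a left $\Lambda_{B'}$-linear retraction $\Lambda_{B_\Delta}\to\Lambda_B$. Put $\xi=\rho(\xi_1)$ and $\sigma=1-\xi f$.

We claim that $\sigma$ takes values in $E$. Let $\psi$ be a row over $\Lambda_{B'}$ vanishing on $E$. It vanishes on $J$, so $\psi=\eta f$ for a row $\eta$ over $\Lambda_B$. From $\psi\sigma_1=0$ and the surjectivity of $f$, we get $\eta=\psi\xi_1$. Applying $\rho$ gives $\eta=\psi\xi$, that is, $\psi\sigma=0$.

Row reduction of $\phi$ over the generic point of $Y'$ shows that such rows $\psi$ cut out $E$ over a dense open set. Since $E$ is closed and $Y\times\kk^s$ is irreducible, the claim follows.

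\emph{Step 5: the isomorphism.}
Over $Y$, consider the map
\[(z,b)\longmapsto\bigl(b+f(z-\xi b),\ z-\xi b\bigr)\]
of $Y\times\kk^s\times\kk^s$. It is an automorphism, being a composite of two shears and a swap. Writing $b=f(a)$, its first component becomes $f(z+\sigma a)$. The set $Z$ is stable under translation by $E$, which contains both $\sigma a$ and $J=\ker f$. So this component lies in $f(Z)$ exactly when $z\in Z$. Thus the automorphism carries $Z\times\kk^s$ onto $f(Z)\times\kk^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Trivial summands do not change $\delta(G)$, so (i) implies (ii) by Theorem~\ref{A}. By universal coefficients and \eqref{agz}, (ii) implies (iii). Assume (iii). If $G$ is abelian, Theorem~\ref{abelian} gives $\gamma(G)=d$, which is (i) with $t=0$.

If $G$ is a nontrivial $p$-group, it fixes a nonzero vector of $V/V^G$. So Proposition~\ref{step} applies, and $G'$ is a smaller spherical $p$-group. By induction, $\OO(V/G\times\mathbb A^t)\cong\OO(\mathbb A^{d+t})$ for some $t$. This gives (i).
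\end{proof}

\section{Examples where the bound is attained}\label{examples}

We return to the groups of Section~\ref{rigid} and finish the proof of Theorem~\ref{B}.

\begin{prop}\label{three}
One has $\gamma(G_3)=d+1$. In particular, the group of Example~\ref{five} needs exactly six invariants.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{counter}. Let $B=\OO(U)$, let $n=\dim W$, and let $H=\{(u,gu-u)\}\subset U\times W$. By Lemma~\ref{family}, it suffices to generate $M_H$ by $n+1$ elements. Together with the three coordinates on $U$, these will separate orbits.

An additive function on $H$ is determined by its values $b_i\in B$ on the sections $u\mapsto\ell_i(u)w_i$. By the description of the stabilizers, the only conditions are $b_i\in I_{\ell_i}$ and $\sum b_i=0$. With $\fn\subset B$ the ideal of the origin, we get an exact sequence
\[0\to N_H\to\bigoplus_iI_{\ell_i}\to\fn\to0 .\]
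By \eqref{tel} with $N_0=\ell_iB$, each $I_{\ell_i}$ has projective dimension at most one over $\Gamma$. Hence $\Ext^j(M_H,-)\cong\Ext^{j+2}(\fn,-)$ for $j\ge1$.

Apply \eqref{tel} to $\fn$ with $N_0=(u_1,u_2,u_3)B$, and resolve $N_0$ by the Koszul complex. The mapping cone is a finite free resolution of $\fn$ of length three, whose last term is $\Gamma$. So $\Ext^1(M_H,\Gamma)$ is a cyclic right module, and $\Ext^1(M_H,L)=\Ext^1(M_H,\Gamma)\otimes_\Gamma L$ for every $L$.

Following Serre, take the extension $0\to\Gamma\to P\to M_H\to0$ given by a generator. The connecting map $L\to\Ext^1(M_H,L)$ is onto for every $L$. So $\Ext^1(P,L)=0$, and $P$ is projective. As $\tau$ is injective on $M_H$, the $B$-module $P/\tau P$ is an extension of $B^n$ by $B$. By Theorem~\ref{qs}, $P$ is free of rank $n+1$.
\end{proof}

\begin{cor}
For $e\ge1$, let $G=(G_3)^e$ act on the direct sum of $e$ copies of the representation above, of total dimension $d$. Then $G$ is a rigid reflection group, and $\gamma(G)=d+\delta(G)=d+e$.
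\end{cor}

\begin{proof}
The isotropy subgroups of $G$ are products, so $G$ is rigid. Taking the union of $e$ separating sets from Proposition~\ref{three} gives $\gamma(G)\le d+e$. The poset $\CP(G)$ is homotopy equivalent to the join of $e$ copies of $\CP(G_3)$ \cite[Proposition~1.9]{Qui}. Hence $\Ht_{2e-1}(\CP(G);\FF_p)\ne0$. Since $\rk G=3e$, we get $\delta(G)\ge e$, and Theorem~\ref{A} gives equality.
\end{proof}

\end{document}
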